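\documentclass[floatfix,prb,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Pth}{P_{\rm th}}
\newcommand{\Geff}{\Gamma_{\rm eff}}
\newcommand{\bG}{\bar\Gamma}
\newcommand{\bw}{\bar\omega}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent
{\large
\leftline{\bf Dissipation and gain dynamics:}
\leftline{\bf the pump law for the mode volume}
\leftline{\bf of random lasers}
}

\vspace*{0.3cm}
\noindent
{\bf A random laser has no resonator, yet it emits from regions of finite size which shrink as the pump rate $P$ grows. Frank, Lubatsch and Kroha traced this size to loss at the sample surface, and read the law $\xi=\alpha/\sqrt P+\xi_\infty$ for the intensity correlation length off numerical solutions for a uniform layer~\cite{FLK09,FLK11}. We derive the correlation length from the complete linear response of the diffusive laser equations, including the dynamics of the saturated gain. We prove that it is finite for arbitrarily disordered profiles of scattering, loss and pumping. For the uniform layer we determine it up to an absolute factor at all pump rates above threshold, and asymptotically exactly in each of three regimes. The inverse square root is the range of relaxation oscillations. Both $\alpha$ and $\xi_\infty$ follow without any fit, and $\xi_\infty$ is approached as $1/P$ rather than $1/\sqrt P$.}

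Letokhov showed that diffusion alone can retain light in an amplifying medium long enough for lasing to set in~\cite{Letokhov}. Experiments on ZnO powders later found confined lasing spots and Poissonian photon statistics~\cite{Cao99,Cao00,Cao01}. Frank, Lubatsch and Kroha proposed that the spot radius is the correlation length in the pole of the intensity propagator, and that surface loss keeps it finite~\cite{FLK09,FLK11}. Lubatsch and Frank extended this programme to lossy substrates and to self-consistent transport among Mie scatterers~\cite{LF14,LF19}. In these works the propagator is evaluated with the stationary gain, the length is defined separately at each depth, and the pump law is a numerical finding. The gain, however, responds to every intensity fluctuation. This response is included in time-dependent diffusion calculations~\cite{FJ04}, and it causes the relaxation oscillations observed in random lasers~\cite{Molen}. To our knowledge its effect on the lateral correlation length has not been determined.

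Here we show that the response of the gain creates two lengths. One is the distance over which a static perturbation is screened by saturation. The other is the distance over which photons diffuse while a relaxation oscillation decays. Together they control the propagation of intensity at all modulation frequencies. The results are stated first, and their derivations are given in the Methods.

We consider a layer $|z|<d/2$ of infinite lateral extent. The photon density $n$ and the inversion $N$ obey
\begin{equation}
\begin{split}
\partial_t n&=-Ln+GN(n+n_{sp}),\\
\partial_t N&=R-\gamma N-GN(n+n_{sp}).
\end{split}
\label{model}
\end{equation}
The passive transport operator is $L=-\nabla\cdot D\nabla+a$, with the condition $D\partial_\nu n+vn=0$ at the surfaces, where $\nu$ is the outward normal. The diffusion constant $D$, the absorption $a\ge0$, the escape velocity $v\ge0$ and the pump $R$ may be any bounded functions of position, with $D$ and $R$ bounded away from zero. The gain coefficient $G$, the decay rate $\gamma$ and the spontaneous seed $n_{sp}\ge0$ are constants. The four-level model of Refs.~\cite{FLK09,FLK11} is the case $G=\gamma_{21}$, $R=\gamma_P$, $\gamma=\gamma_P+\gamma_{nr}$, $n_{sp}=1$.

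Dissipation enters through the passive decay rate $\kappa=\inf{\rm spec}\,L$ and the mean dwell time $T({\bf r})=L^{-1}1$. We assume that $\kappa$ is positive and that $T$ is bounded. Subscripts $+$ and $-$ denote the supremum and infimum over the sample. For a bounded stationary state with $n>0$ we put $W=GR$ and
\begin{equation}
\begin{split}
u&=G(n+n_{sp})/\gamma,\qquad \Gamma=\gamma(1+u),\\
g&=GN=W/\Gamma,\qquad \omega^2=\gamma ug=\frac{Wu}{1+u}.
\end{split}
\end{equation}
These are the degree of saturation, the recovery rate of the inversion, the saturated gain and the squared local relaxation-oscillation frequency. Our results for $\xi$ hold for any values of $W$ and $\gamma$. To express them through the pump rate we take $W\propto P$ and $\gamma=1/\tau$ fixed, which neglects depletion of the ground state.

We linearize Eq.~(\ref{model}) with time dependence $e^{-i\Omega t}$ and eliminate $\delta N=(\delta R-g\,\delta n)/(\Gamma-i\Omega)$. This gives $K\delta n=\gamma u\,\delta R/(\Gamma-i\Omega)$, where
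\begin{equation}
K(\Omega)=H-i\Omega+\frac{\omega^2}{\Gamma-i\Omega},\qquad H=L-g .
\label{K}
\end{equation}
The intensity propagator is $\Phi=K^{-1}$. It can be measured by modulating the pump in a small spot and imaging the modulated emission. We define $1/\xi$ as the supremum of all $q$ such that, for each real $\Omega$, the norm $\|1_X\Phi(\Omega)1_Y\|$ is bounded by a constant times $e^{-q\,{\rm dist}(X,Y)}$. Here $1_X$ restricts a function to an arbitrary region $X$. In a uniform layer $\xi$ is given by the pole of $\Phi$ closest to real lateral wave vectors.

The last term in Eq.~(\ref{K}) distinguishes $\xi$ from the length $\xi_{\rm loc}^2=Dn/(gn_{sp})$ of Ref.~\cite{FLK09}. Since $Hn=(D/\xi_{\rm loc}^2)n$, that length is a local estimate of the gap of $H$, and it diverges above threshold as $n_{sp}\to0$. The length studied here stays finite in this limit.

Our first result needs no symmetry and no disorder average. Let $u_->0$, which is automatic for $n_{sp}>0$, and let $\lambda_0=\inf{\rm spec}\,K(0)$ be the static gap. Then
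\begin{equation}
\xi^2\le D_+\Big(\frac1{\lambda_0}+\frac1{\Gamma_-}\Big),
\label{general}
\end{equation}
where
\begin{equation}
\lambda_0\ge\kappa\Big(1-\frac{\gamma}{\Gamma_-}\Big),\qquad \Gamma_-\ge W_-T_- .
\label{inputs}
\end{equation}
Thus dissipation makes $\xi$ finite in every such medium. With spontaneous emission this holds at every pump rate, threshold included. If $T_->0$ and $P_1$ is the pump rate at which $W_-T_-=\gamma$, then for $P>P_1$
\begin{equation}
\xi^2\le\frac{D_+\tau P_1}{P}+\frac{D_+}{\kappa}\,\frac{P}{P-P_1}.
\label{general2}
\end{equation}
Conversely, $\xi$ is never smaller than the decay length of $L^{-1}$, the propagator of the unpumped sample.

Our second result is that this form of the pump dependence is sharp. Take a uniform layer with $a=0$, negligible seed $n_{sp}=0$ and extrapolation length $z_e=D/v\ge0$. Then $\kappa=Dk^2$, where $k\le\pi/d$ solves $kz_e\tan(kd/2)=1$, and $\rho=W/(\gamma\kappa)=P/\Pth$ is the pump rate in units of its threshold value. We introduce a dynamic and a static length,
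\begin{equation}
\xi_d^2=\frac{D\kappa}{W}=\frac{\alpha^2}{P},\qquad
\xi_s^2=\frac{\xi_\infty^2}{1-1/\rho},
\end{equation}
with
\begin{equation}
\alpha=\sqrt{D\tau\Pth},\qquad \xi_\infty=1/k .
\end{equation}
For all $P>\Pth$,
\begin{equation}
c\le\frac{\xi}{\sqrt{\alpha^2/P+\xi_\infty^2P/(P-\Pth)}}\le3 .
\label{law}
\end{equation}
The number $c>0$, which we have not evaluated, is independent of all parameters of the laser.

The prefactor can be found exactly wherever one length dominates. The relevant ratio is
\begin{equation}
\delta=\frac{\xi_s}{\xi_d}=\frac{\rho}{\sqrt{\kappa\tau(\rho-1)}} .
\end{equation}
In a class B laser, $\kappa\tau\gg1$, it is small throughout the wide window $1/(\kappa\tau)\ll\rho-1\ll\kappa\tau$. There the longest range belongs to relaxation oscillations, and
\begin{equation}
\xi=\sqrt{D/\Geff}\;[1+O(\delta)]=C\,\frac{\alpha}{\sqrt P}\,[1+O(\delta)],
\label{window}
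\end{equation}
with an error uniform in all parameters. The rate $\Geff$ is an integral over the stationary profile,
\begin{equation}
\Geff=\frac{\int dz\,[\,\omega^2\Gamma u^2+J^2/(Du^2)\,]}{\int dz\,\omega^2u^2},
\label{Geff}
\end{equation}
where $J(z)=\int_0^z(\omega^2-\omega_0^2)u^2dz'$ and $\omega_0^2=\int\omega^2u^2/\int u^2$. The coefficient $C$ depends only on $\rho$ and $z_e/d$, and always
\begin{equation}
0.90<C<1.16 .
\label{Cbounds}
\end{equation}
It tends to $1$ as $\rho\to1$. For $z_e=0$ it tends to $\sqrt{28/(3\pi^2)}\approx0.972$ as $\rho\to\infty$. On the two sides of the window the static length takes over:
\begin{equation}
\begin{split}
&\xi/\xi_s\to1\qquad(P\downarrow\Pth),\\
&0\le\xi-\xi_\infty=O(1/P)\qquad(P\to\infty,\ z_e>0).
\end{split}
\label{ends}
\end{equation}

The origin of the inverse square root is now simple to state. In the lasing state the gain cancels the surface loss, so an oscillation between photons and inversion is damped only through the recovery of the inversion. For a single mode the recovery rate has the familiar value $\rho/\tau$~\cite{Siegman}, which is proportional to $P$. Diffusion converts this rate into the length $\sqrt{D\tau/\rho}$. Equation~(\ref{Cbounds}) shows that spatial hole burning across the layer changes this length by at most 16 percent.

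Several conclusions follow. The additive law of Refs.~\cite{FLK09,FLK11} is correct up to a bounded factor for $P\ge2\Pth$, but it misses both the divergence at threshold and the $1/P$ approach to $\xi_\infty$. The scale $\xi_d=\sqrt{D\kappa/W}$ grows with the loss at fixed pump, in line with the counterintuitive trend reported in Ref.~\cite{FLK11}. At the strongest pumping the trend reverses, since $\xi_\infty=\sqrt{D/\kappa}$. Finally, $\xi\ge d/\pi$ at all pump rates. Spots much smaller than the thickness of a non-absorbing, uniformly pumped layer therefore need a mechanism beyond Eq.~(\ref{model}).

The same operator governs the photon statistics. For the uniform layer with $z_e>0$ and a Poissonian pump, linearized shot noise gives the long-time Fano factor of the total emission as
\begin{equation}
F=1+2\,\frac{\int dz\,gn\,h^2/(1+u)}{\int dz\,gn}=1+O(1/P),
\label{Fano}
\end{equation}
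where $h$ solves $K(0)h=0$ with $D\partial_\nu h+vh=v$. The output thus becomes Poissonian, as Patra found for the total output of multimode cavities~\cite{Patra}.

These statements concern the propagation of intensity with a frequency-independent diffusion constant. They do not address the optical phase or individual spectral lines. Within this description the pump law is fixed by $D$, $\tau$, $\Pth$ and the sample geometry, all of which can be measured independently.

\vspace*{0.3cm}
\noindent
{\bf METHODS}

\noindent
{\bf Positivity and stability.}
The stationary equation reads $Hn=gn_{sp}$. Integration by parts gives the ground-state representation
\begin{equation}
\langle\psi|H|\psi\rangle=\int Dn^2\Big|\nabla\frac\psi n\Big|^2+\int\frac{gn_{sp}}{n}|\psi|^2\ge0 .
\label{gs}
\end{equation}
The linearized equations are $\partial_t\delta n=-H\delta n+\gamma u\,\delta N$ and $\partial_t\delta N=-\Gamma\delta N-g\,\delta n$. In the time derivative of $\int[\delta n^2+(\gamma u/g)\delta N^2]$ the cross terms cancel. This quantity therefore never increases, and the stationary state is linearly stable.

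\smallskip\noindent
{\bf Finite range in an arbitrary medium.}
We use the exponential weights of Combes and Thomas~\cite{CT}, combined with a frequency-dependent rotation in the complex plane. Let $f$ be real and bounded with $|\nabla f|\le q$, and let $K_f=e^fKe^{-f}$. For normalized $\psi$,
\begin{equation*}
\langle\psi|K_f|\psi\rangle=\langle\psi|K|\psi\rangle-B+iI,
\end{equation*}
where $B=\int D|\nabla f|^2|\psi|^2\le D_+q^2$ and $I=2\int D\nabla f\cdot\im(\psi^*\nabla\psi)$. For real $\eta$ the function $\tilde\psi=e^{-i\eta f}\psi$ satisfies $\langle\tilde\psi|H|\tilde\psi\rangle=\langle\psi|H|\psi\rangle-\eta I+\eta^2B$. Hence
\begin{equation}
\begin{split}
&\re\,[(1+i\eta)\langle\psi|K_f|\psi\rangle]\\
&\ =\langle\tilde\psi|H+\omega^2\frac{\Gamma-\eta\Omega}{\Gamma^2+\Omega^2}|\tilde\psi\rangle+\eta\Omega-(1+\eta^2)B .
\end{split}
\label{rot}
\end{equation}
Choose $\eta=\Gamma_-\Omega/(\Gamma_-^2+\Omega^2)$ and put $\theta=\Omega^2/(\Gamma_-^2+\Omega^2)$. Then $\eta^2=\theta(1-\theta)$ and $\eta\Omega=\theta\Gamma_-=(\theta^2+\eta^2)\Gamma_-$. Moreover
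\begin{equation*}
\frac{\Gamma-\eta\Omega}{\Gamma^2+\Omega^2}
=\frac1\Gamma\,\frac{\Gamma^2}{\Gamma^2+\Omega^2}\Big(1-\frac{\theta\Gamma_-}{\Gamma}\Big)\ge\frac{(1-\theta)^2}{\Gamma}.
\end{equation*}
Because $H\ge0$, the expectation value on the right of Eq.~(\ref{rot}) is at least $(1-\theta)^2\lambda_0$.

Let $p_*=(1/\lambda_0+1/\Gamma_-)^{-1}$. The Cauchy--Schwarz inequality gives $(1-\theta)^2\lambda_0+\theta^2\Gamma_-\ge p_*$, and clearly $\Gamma_-\ge p_*$. Expression (\ref{rot}) is therefore at least $(1+\eta^2)(p_*-D_+q^2)$. For $D_+q^2<p_*$ the Lax--Milgram lemma yields $\|K_f^{-1}\|\le1/(p_*-D_+q^2)$. Taking $f=q\min[{\rm dist}({\bf r},Y),{\rm dist}(X,Y)]$ we obtain, for all real $\Omega$,
\begin{equation*}
\|1_X\Phi(\Omega)1_Y\|\le\frac{e^{-q\,{\rm dist}(X,Y)}}{p_*-D_+q^2}.
\end{equation*}
This proves Eq.~(\ref{general}), using only $H\ge0$ and $\lambda_0>0$.

Next, with $b=\gamma/\Gamma_-$,
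\begin{equation*}
K(0)=L-\frac{g\gamma}{\Gamma}\ge L-bg=(1-b)L+bH\ge(1-b)\kappa .
\end{equation*}
The Green's function of $L$ is positive, so the stationary equation implies
\begin{equation*}
u\ge L^{-1}(gu)\ge T\,\frac{W_-}{\gamma}\,\frac{u_-}{1+u_-}.
\end{equation*}
Taking the infimum gives $\Gamma_-\ge W_-T_-$. This proves Eq.~(\ref{inputs}), and Eq.~(\ref{general2}) follows. Finally, $\Phi(0)=L^{-1}+L^{-1}(g\gamma/\Gamma)\Phi(0)$, and both resolvents have positive kernels. So $\Phi(0)$ dominates $L^{-1}$ pointwise and cannot decay faster.

\smallskip\noindent
{\bf Profile of the uniform layer.}
From now on the operators act on functions of $z$. The stationary equation $-Du''=\kappa\rho\,u/(1+u)$ has a unique positive solution for $\rho>1$~\cite{CC}. It is concave, and it is even by uniqueness. We write
\begin{equation*}
\epsilon=1-1/\rho,\qquad \bG=W/\kappa,\qquad \bw^2=W\epsilon=\bG\kappa\epsilon,
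\end{equation*}
so that $\xi_d^2=D/\bG$ and $\xi_s^2=D/(\kappa\epsilon)$. Let $\hat u=u/u_+$, let $\psi_0=u/\|u\|$ be the zero mode of $H$, and let $\langle\cdot\rangle$ denote the average with weight $\psi_0^2$. The definitions give
\begin{equation}
\omega^2\ge\omega_+^2\hat u,\qquad \omega^2\Gamma=\omega_+^2\Gamma_+\hat u .
\label{point}
\end{equation}
Concavity gives $1-\hat u\le-z\hat u'$. Multiplying by $\hat u^m$ and integrating by parts, we find
\begin{equation}
\int\hat u^{m+1}\ge\frac{m+1}{m+2}\int\hat u^m ,
\label{moment}
\end{equation}
and in particular $\langle\hat u\rangle\ge3/4$.

Let $\varphi=\cos kz$. Since $\int\varphi u\,(g-\kappa)=0$, the averages of $1/\Gamma$ and $\omega^2$ with weight $\varphi u$ are $1/\bG$ and $\bw^2$. Hence $\Gamma_+\ge\bG$ and $\omega_+\ge\bw$. Both $\varphi$ and $\hat u$ decrease with $|z|$. By Chebyshev's integral inequality and Eq.~(\ref{moment}) with $m=1$, the average of $\hat u$ with weight $\varphi u$ is at least $2/3$. Equation~(\ref{point}) then gives $\bw^2\ge\frac23\omega_+^2$.

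Now put $\Gamma_1=\langle\omega^2\Gamma\rangle/\langle\omega^2\rangle=W\int u^3/\int gu^3$. Equation~(\ref{point}) gives $\Gamma_1\ge\frac34\Gamma_+$. Integration by parts gives
\begin{equation*}
\int gu^3=\int u^2Lu\ge\tfrac89\langle u^{3/2}|L|u^{3/2}\rangle\ge\tfrac89\kappa\int u^3 ,
\end{equation*}
so $\Gamma_1\le\frac98\bG$. Altogether,
\begin{equation}
\begin{gathered}
\bG\le\Gamma_+\le\tfrac32\bG,\qquad \bw^2\le\omega_+^2\le\tfrac32\bw^2,\\
\tfrac34\bG\le\Gamma_1\le\tfrac98\bG,\qquad \tfrac34\omega_+^2\le\omega_0^2\le\omega_+^2 .
\end{gathered}
\label{profile}
\end{equation}

We also need the weighted Poincar\'e inequality~\cite{PW,FNT}. If $w$ is a positive log-concave weight on an interval of length $l$ and $\int wy=0$, then $\int w|y'|^2\ge(\pi/l)^2\int w|y|^2$. Apply it to Eq.~(\ref{gs}) with $w=u^2$, on the whole layer and on one half of it. On functions orthogonal to $\psi_0$ this gives $H\ge\kappa$, and $H\ge4\kappa$ if they are even.

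Put $\chi=(\omega^2-\omega_0^2)\psi_0$ and $\Gamma_2=\langle\chi|H^{-1}|\chi\rangle/\omega_0^2$. Integrating $H(\psi_0y)=\chi$ once shows that $\Gamma_1+\Gamma_2$ is the rate $\Geff$ of Eq.~(\ref{Geff}). Since $\chi$ is even and $\|\chi\|^2\le\omega_0^2(\omega_+^2-\omega_0^2)$,
\begin{equation}
0\le\Gamma_2\le\frac{\omega_+^2-\omega_0^2}{4\kappa}\le\frac{3}{32}\,\epsilon\,\bG .
\label{G2}
\end{equation}
Thus $\frac34\le\Geff/\bG\le\frac{39}{32}$, which is Eq.~(\ref{Cbounds}) for $C^2=\bG/\Geff$.

\smallskip\noindent
{\bf Bounds at all pump rates.}
At lateral wave vector $Q$ the propagator is $[K(\Omega)+DQ^2]^{-1}$. Its poles lie at $DQ^2=-\mu$, where $\mu$ is an eigenvalue of $K(\Omega)$. Therefore $D/\xi^2$ is the infimum, over $\Omega\ge0$ and all eigenvalues, of
\begin{equation*}
p=(\re\sqrt\mu)^2=\tfrac12(|\mu|+\re\,\mu).
\end{equation*}
For the normalized eigenfunction $\psi$,
\begin{equation}
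\begin{split}
\re\,\mu&=\langle\psi|H+\frac{\omega^2\Gamma}{\Gamma^2+\Omega^2}|\psi\rangle\ge0,\\
\im\,\mu&=-\Omega\,\langle\psi|1-\frac{\omega^2}{\Gamma^2+\Omega^2}|\psi\rangle ,
\end{split}
\label{reim}
\end{equation}
and so $p\ge\max(\re\,\mu,|\mu|/2)$.

If $\Omega\ge2\omega_+$, then $|\im\,\mu|\ge\frac34\Omega$. Hence $p\ge\frac34\bw$, that is, $D/p\le\frac43\xi_s\xi_d$.

If $\Omega\le2\omega_+$, Eqs.~(\ref{point}) and (\ref{profile}) give $\omega^2\Gamma/(\Gamma^2+\Omega^2)\ge\sigma\hat u$ with
\begin{equation*}
\frac1\sigma=\frac{9}{4\kappa\epsilon}+\frac6{\bG},\qquad \sigma\le\tfrac49\kappa .
\end{equation*}
Decompose any normalized function as $\psi=c_0\psi_0+\psi_\perp$. From $|x+y|^2\ge\frac89|x|^2-8|y|^2$ we obtain
\begin{equation}
\langle\psi|\hat u|\psi\rangle\ge\tfrac23|c_0|^2-8\|\psi_\perp\|^2 .
\label{uhat}
\end{equation}
The ground state of $H+\sigma\hat u$ is even, so its energy is at least $\frac23\sigma|c_0|^2+(4\kappa-8\sigma)\|\psi_\perp\|^2\ge\frac23\sigma$. Hence $D/p\le\frac{27}8\xi_s^2+9\xi_d^2$. The two cases prove the upper bound in Eq.~(\ref{law}).

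At $\Omega=0$ we have $\xi^2\ge D/\lambda_0$. The trial functions $\varphi$ and $\psi_0$ give $\lambda_0\le\kappa$ and $\lambda_0\le\omega_+^2/\gamma\le\frac32\kappa\rho\epsilon$. Using the first for $\rho\ge5/3$ and the second otherwise, we find
\begin{equation}
\xi\ge\xi_\infty,\qquad \xi^2\ge\tfrac25\xi_s^2 .
\label{lowstat}
\end{equation}

\smallskip\noindent
{\bf The relaxation-oscillation pole.}
Let $\delta\le\delta_0$, a sufficiently small absolute number. Note that $\bG=\delta\bw$ and $\bw\le\delta\kappa$. All constants in the $O$ symbols of this part are absolute.

We first locate any eigenvalue with $p\le2\bG$. It satisfies $|\mu|\le4\bG$ and $\re\,\mu\le2\bG$. The first case above excludes $\Omega\ge2\omega_+$, so $\Omega\le3\bw$. Equation~(\ref{reim}) gives $\|\psi_\perp\|^2\le2\bG/\kappa\le2\delta^2$, and Eq.~(\ref{uhat}) then gives $\langle\psi|\hat u|\psi\rangle\ge1/2$. Consequently
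\begin{equation*}
2\bG\ge\re\,\mu\ge\frac{\bw^2\bG}{2(\frac94\bG^2+\Omega^2)},
\end{equation*}
which forces $\Omega\ge\bw/3$.

In the region $\bw/3\le\Omega\le3\bw$, $|\mu|\le4\bG$, the gain response is
\begin{equation*}
\Sigma\equiv\frac{\omega^2}{\Gamma-i\Omega}=\frac{i\omega^2}{\Omega}+\frac{\omega^2\Gamma}{\Omega^2}+O(\delta\bG),
\end{equation*}
and $\|\Sigma-i\Omega-\mu\|=O(\delta\kappa)$. Let $\Pi$ project onto the complement of $\psi_0$. On that subspace $\Pi(K-\mu)\Pi$ has an inverse $S=H^{-1}+O(\delta/\kappa)$. By the Schur complement formula, $\mu$ is an eigenvalue exactly when the continuous function
\begin{equation*}
M(\Omega,\mu)=-i\Omega+\langle\Sigma\rangle-\mu-\langle\psi_0|\Sigma\Pi S\Pi\Sigma|\psi_0\rangle
\end{equation*}
vanishes. We have $\Pi\Sigma\psi_0=i\chi/\Omega+O(\bG)$, and the last term contains $\Sigma$ twice without complex conjugation. It therefore contributes $+\omega_0^2\Gamma_2/\Omega^2$, with error $O(\delta\bw^2/\kappa+\bw\bG/\kappa)=O(\delta\bG)$. Hence
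\begin{equation}
M=i\Big(\frac{\omega_0^2}{\Omega}-\Omega\Big)+\frac{\omega_0^2}{\Omega^2}\,\Geff-\mu+O(\delta\bG).
\label{M}
\end{equation}
At a zero of $M$ the imaginary part requires $\Omega=\omega_0[1+O(\delta)]$. The real part then gives $\re\,\mu=\Geff[1+O(\delta)]$. So every eigenvalue has $p\ge\Geff[1-O(\delta)]$.

To see that this value is attained, take real $\mu$ on the rectangle $|\Omega-\omega_0|\le\bG$, $\bG/2\le\mu\le2\bG$. On the sides $\Omega=\omega_0\pm\bG$ we have $\im\,M=\mp2\bG+O(\delta\bG)$. Also $\re\,M=\Geff-\mu+O(\delta\bG)$ is positive at $\mu=\bG/2$ and negative at $\mu=2\bG$. The Poincar\'e--Miranda theorem~\cite{Miranda} states that two continuous functions, each changing sign between its own pair of opposite sides of a rectangle, have a common zero. At this zero $p=\mu=\Geff[1+O(\delta)]$, which proves Eq.~(\ref{window}).

In particular $\xi^2\ge\xi_d^2/2$ for $\delta\le\delta_0$. For $\delta>\delta_0$, Eq.~(\ref{lowstat}) gives $\xi^2\ge\frac25\delta_0^2\xi_d^2$. Combining either estimate with $\xi^2\ge\frac25\xi_s^2$ proves the lower bound in Eq.~(\ref{law}).

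\smallskip\noindent
{\bf Limiting values.}
As $\rho\to1$, Eq.~(\ref{profile}) gives $u_+=O(\epsilon)$. Thus $\Gamma_1/\bG\to1$ and $\Gamma_2/\bG\to0$, so $C\to1$. Further, $H\varphi=(\kappa-g)\varphi=O(\kappa\epsilon)$, and the gap of $H$ implies $\psi_0=\varphi/\|\varphi\|+O(\epsilon)$ in norm. Hence $\omega_0^2=\bw^2[1+O(\epsilon)]$. Perturbation theory in $\omega^2/\Gamma=O(\kappa\epsilon)$ gives
\begin{equation*}
\lambda_0=\langle\omega^2/\Gamma\rangle+O(\kappa\epsilon^2)=\kappa\epsilon\,[1+O(\epsilon)].
\end{equation*}
Since $D/\lambda_0\le\xi^2\le D/\lambda_0+D/\gamma$, the first line of Eq.~(\ref{ends}) follows.

The dwell time is $T=(d^2/4-z^2+z_ed)/(2D)$. For $z_e>0$ we have $T_->0$, and Eqs.~(\ref{general2}) and (\ref{lowstat}) give the second line of Eq.~(\ref{ends}).

As $\rho\to\infty$, concavity and $u_+\ge\rho-1$ imply $u\to\infty$ at every interior point. By dominated convergence $\omega_0^2/W\to1$ and $\gamma u/W=L^{-1}[u/(1+u)]\to T$. Equation~(\ref{G2}) gives $\Gamma_2/\bG\to0$, and so $\Geff/\bG\to\kappa\int T^3/\int T^2$. For $z_e=0$ this equals $3\pi^2/28$.

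\smallskip\noindent
{\bf Photon statistics.}
As in Ref.~\cite{Patra}, each elementary process carries independent shot noise at its stationary rate. The variance of the long-time count per unit time is the sum of these rates, each multiplied by the squared effect of one event on the count. Put $s=u/(1+u)$. Integrating the linearized equations over time and using the symmetry of $K(0)$, one finds that an added photon at $z$ raises the count by $h(z)$, and an added excitation raises it by $sh$.

Pumping, decay and stimulated emission have the rates $R$, $(1-s)R$ and $sR=gn$. Their effects are $sh$, $-sh$ and $(1-s)h$, so together they contribute $\int gnh^2$. Diffusion contributes $2D\int nh'^2$. Escape contributes $\sum j(1-h)^2$, where $j=vn$ and the sum runs over both faces. We insert $2h'^2=(h^2)''-2hh''$ and integrate by parts, using $-Dn''=gn$ and $-Dh''=(1-s)gh$. The two transport terms then add up to
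\begin{equation*}
\sum j-\int gnh^2+2\int(1-s)gnh^2 .
\end{equation*}
The mean flux is $\sum j=\int gn$, which gives the first equality in Eq.~(\ref{Fano}).

Finally, $K(0)(h-1)=g/(1+u)$ and $K(0)u=gu^2/(1+u)$, both with homogeneous boundary conditions. Positivity of $\Phi(0)$ gives $0\le h-1\le u/u_-^2$. By Eqs.~(\ref{inputs}) and (\ref{profile}), $u_-\ge P/P_1-1$ and $u_+\le\frac32\rho$. Hence $h$ stays bounded as $P\to\infty$, and $F-1=O(1/P)$.

\begin{thebibliography}{99}
\bibitem{FLK09} R. Frank, A. Lubatsch, J. Kroha, ``Light transport and localization in diffusive random lasers,'' J. Opt. A {\bf 11}, 114012 (2009).
\bibitem{FLK11} R. Frank, A. Lubatsch, J. Kroha, ``Coherent feedback from dissipation: the lasing mode volume of random lasers,'' arXiv:1111.1906 (2011).
\bibitem{Letokhov} V. S. Letokhov, Sov. Phys. JETP {\bf 26}, 835 (1968).
\bibitem{Cao99} H. Cao {\it et al.}, ``Random laser action in semiconductor powder,'' Phys. Rev. Lett. {\bf 82}, 2278 (1999).
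\bibitem{Cao00} H. Cao {\it et al.}, ``Spatial confinement of laser light in active random media,'' Phys. Rev. Lett. {\bf 84}, 5584 (2000).
\bibitem{Cao01} H. Cao {\it et al.}, ``Photon statistics of random lasers with resonant feedback,'' Phys. Rev. Lett. {\bf 86}, 4524 (2001).
\bibitem{LF14} A. Lubatsch, R. Frank, ``Coherent transport and symmetry breaking -- laser dynamics of constrained granular matter,'' New J. Phys. {\bf 16}, 083043 (2014); arXiv:1209.3111.
\bibitem{LF19} A. Lubatsch, R. Frank, ``A self-consistent quantum field theory for random lasing,'' Appl. Sci. {\bf 9}, 2477 (2019); arXiv:1509.01873.
\bibitem{FJ04} L. Florescu, S. John, ``Lasing in a random amplifying medium: Spatiotemporal characteristics and nonadiabatic atomic dynamics,'' Phys. Rev. E {\bf 70}, 036607 (2004).
\bibitem{Molen} K. L. van der Molen, A. P. Mosk, A. Lagendijk, ``Relaxation oscillations in long-pulsed random lasers,'' Phys. Rev. A {\bf 80}, 055803 (2009).
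\bibitem{Siegman} A. E. Siegman, {\it Lasers} (University Science Books, 1986).
\bibitem{Patra} M. Patra, ``Theory for the photon statistics of random lasers,'' Phys. Rev. A {\bf 65}, 043809 (2002); arXiv:quant-ph/0105069.
\bibitem{CT} J. M. Combes, L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{CC} R. S. Cantrell, C. Cosner, {\it Spatial Ecology via Reaction-Diffusion Equations} (Wiley, 2003), Chap.~3.
\bibitem{PW} L. E. Payne, H. F. Weinberger, Arch. Rational Mech. Anal. {\bf 5}, 286 (1960).
\bibitem{FNT} V. Ferone, C. Nitsch, C. Trombetti, ``A remark on optimal weighted Poincar\'e inequalities for convex domains,'' Rend. Lincei Mat. Appl. {\bf 23}, 467 (2012).
\bibitem{Miranda} C. Miranda, Boll. Un. Mat. Ital. (2) {\bf 3}, 5 (1940).
\end{thebibliography}

\end{document}
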